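\documentclass[11pt]{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Cyclic covers, jacobians and $3$-cycles]
{A short proof of Zarhin's theorem on jacobians of cyclic covers
of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f(x)$ a polynomial of degree $n\ge 5$
over a field of characteristic zero, with Galois group $\Sn$ or
$\An$. A theorem of Zarhin says that the jacobian of the curve
$y^p=f(x)$ has geometric endomorphism ring $\Z[\zeta_p]$. We give a
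short self-contained proof in which no pair $(n,p)$ is exceptional.
It uses no Hodge theory and no results on projective
representations. Their place is taken by the Skolem--Noether
theorem and by the fact that a $3$-cycle fixes a subspace of
codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $K$ is a field of characteristic
zero with algebraic closure $K_a$, and $\zeta=\zeta_p\in K_a$ is a
primitive $p$th root of unity. Given a separable polynomial
$f(x)\in K[x]$ of degree $n\ge5$, we denote by $C$ the smooth
projective curve with affine equation
$$y^p=f(x)$$
and by $J$ its jacobian. The ring of $K_a$-endomorphisms of $J$ is
$\End(J)$, and $\End^0(J)=\End(J)\otimes\Q$. The letter $\delta$
denotes both the automorphism $(x,y)\mapsto(x,\zeta y)$ of $C$ and
the automorphism of $J$ given by its action on divisor classes.

The purpose of this note is to give a simple proof of the following
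theorem.

\begin{thm}[Zarhin]
\label{endo}
If $f(x)\in K[x]$ is irreducible of degree $n\ge5$ and its Galois
group $\Gal(f)$ is $\Sn$ or $\An$, then
$$\End(J)=\Z[\delta]\cong\Z[\zeta_p].$$
In particular, $J$ is absolutely simple.
\end{thm}

Endomorphism rings of abelian varieties do not change under
extension of an algebraically closed ground field. So for
$K\subset\C$ the theorem also describes the endomorphisms of $J$
over $\C$.

\begin{rem}
Theorem \ref{endo} is \cite[theorems 1.1 and 4.2]{ZCamb}. Its known
proof is spread over three papers. In \cite{ZCrelle}, $\Q[\delta]$
is shown to be its own centralizer in $\End^0(J)$. This rests on
the {\sl very simplicity} of the $\An$-module $\ker(1-\delta)$,
which is obtained by excluding small projective representations of
$\An$ in characteristic $p$, and on an argument about abelian
varieties of CM-type. In \cite{ZCamb}, the center of $\End^0(J)$ is
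computed by means of the Mumford--Tate group, separately for $p<n$,
$p=n$ and $p>n$. Later Zarhin found a gap for $n=5$, $p>5$; indeed,
very simplicity fails for $\mathbf{A}_5$ when
$p\equiv\pm1\bmod 5$. He closed the gap in \cite{ZCentral} (see
remark 1.4 there), using {\sl central simple} representations.
\end{rem}

\begin{rem}
We keep Zarhin's plan: first the centralizer of $\delta$, studied
through its action on $\ker(1-\delta)$, and then the center,
studied through the multiplicities of the eigenvalues of $\delta$
on differentials. The Clifford argument that opens the proof of
Proposition \ref{normal} is also his \cite[section 4]{ZCrelle}, and
so are Lemma \ref{reduce} \cite[section 3]{ZCrelle} and the
statement of Lemma \ref{lift}
\cite[lemmas 2.1 and 2.3]{ZCentral}.

There are two simplifications. First, we replace very simplicity by
the weaker Proposition \ref{normal}, which has no exceptions and is
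proved by looking at the fixed space of a $3$-cycle. The weaker
statement suffices because of Lemma \ref{mult}(ii). That elements
with large fixed spaces obstruct tensor decompositions is a
familiar principle in the theory of linear groups; compare
\cite[section 3]{LS}. Second, the symmetry of the multiplicities,
which \cite[theorem 2.3]{ZCamb} derives from the Mumford--Tate
group, follows at once from the Skolem--Noether theorem. We then
rule out such a symmetry by one summation modulo $p$, a device
borrowed from the classical proof that the CM-type
$\{1,\dots,(p-1)/2\}$ is primitive (compare
\cite[section 8.4]{Shimura}).
\end{rem}

\begin{rem}
No result of the works just cited is assumed below. Besides the
basic theory of curves and isogenies, we use the following textbook
facts.
\begin{enumerate}
\item The group $\End(J)$ is free of finite rank and the algebra
$\End^0(J)$ is semisimple \cite[section 19]{Mumford}. In
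characteristic zero this algebra acts faithfully (on the right, by
pull-back) on the space $\Omega^1(J)=\Omega^1(C)$ of regular
differentials over $K_a$.
\item (Burnside.) Over an algebraically closed field, an algebra
with a faithful simple finite-dimensional module $U$ equals
$\End(U)$.
\item (Skolem--Noether.) In a finite-dimensional central simple
algebra over a field $F$, every $F$-automorphism of a subfield
$E\supset F$ is induced by an inner automorphism.
\end{enumerate}
\end{rem}

Section \ref{perm} contains the group theory that we need. Section
\ref{covers} describes the action of $\delta$ on differentials and
its fixed points on $J$. Theorem \ref{endo} is proved in Section
\ref{prf}.

\section{Permutation modules}
\label{perm}

Let $k$ be a field and $B=\{1,\dots,n\}$ with $n\ge5$. The group
$\Sn$ acts on the space $k^B$ of functions $B\to k$ by permuting
the standard basis $e_1,\dots,e_n$. Let $(k^B)^0$ be the subspace
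of functions with sum zero. Its quotient by the constant functions
that it contains is called the {\sl heart} and is denoted by $V_k$.
Its dimension $d$ equals $n-2$ if $n=0$ in $k$, and $n-1$
otherwise. Formation of $V_k$ commutes with extension of $k$.

If $c$ is a $3$-cycle, then $c-1$ has rank $2$ on $k^B$, hence rank
at most $2$ on the subquotient $V_k$. Thus
\begin{equation}
\label{codim}
\text{the fixed space of a $3$-cycle in $V_k$ has codimension at
most $2$.}
\end{equation}

The next lemma is classical.

\begin{lem}
\label{simple}
The $\An$-module $V_k$ is simple.
\end{lem}

\begin{proof}
We must show that a submodule $M\subset(k^B)^0$ containing a
nonconstant function $h_0$ is all of $(k^B)^0$. Some $3$-cycle $c$
moves $h_0$; after renumbering, $c=(123)$. Then $h=h_0-ch_0\in M$
is nonzero and vanishes outside $\{1,2,3\}$. If $h$ is constant on
$\{1,2,3\}$, then $h-(12)(34)h$ is a nonzero multiple of $e_3-e_4$.
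If not, say $h(1)\ne h(2)$, then $h-(12)(45)h$ is a nonzero
multiple of $e_1-e_2$. By double transitivity, $M$ contains every
$e_a-e_b$.
\end{proof}

\begin{prop}
\label{normal}
Let $k$ be algebraically closed, and let $A\subset\End_k(V_k)$ be a
subalgebra that contains $1$ and is stable under conjugation by
$\An$. Then $A\cong\Mat_m(k)$, where either $m=1$ or $2m\ge d$.
\end{prop}

\begin{proof}
Write $V=V_k$. Choose a simple $A$-submodule $U\subset V$ and put
$m=\dim U$. The translates $sU$, $s\in\An$, are simple
$A$-submodules, and their sum is $V$ by Lemma \ref{simple}. So $V$
is a semisimple $A$-module, and $\An$ permutes its isotypic
components. There are at most $d\le n-1$ of these. As $\An$ is
simple of order greater than $(n-1)!$, it preserves each component,
so by Lemma \ref{simple} there is only one. By Burnside's theorem
we may therefore write
$$V=U\otimes W,\qquad A=\End_k(U)\otimes1\cong\Mat_m(k).$$
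The centralizer $A'=1\otimes\End_k(W)$ of $A$ is also stable under
conjugation by $\An$.

Suppose that $2m<d$, that is, $\dim W\ge3$. Fix a nonzero $u\in U$
and consider the simple $A'$-submodule $X=u\otimes W$. By
\eqref{codim}, each $3$-cycle $c$ fixes a nonzero vector of $X$.
Then $X\cap cX$ is a nonzero $A'$-submodule of $X$, and so $cX=X$.
Since the $3$-cycles generate $\An$, Lemma \ref{simple} gives
$X=V$. Hence $m=1$.
\end{proof}

\section{Cyclic covers, differentials and fixed points}
\label{covers}

In this section we assume that $\zeta\in K$. We identify $B$ with
the set of roots of $f$ and put $d=\dim V_{\F_p}$. Thus $d=n-2$ if
$p\mid n$ and $d=n-1$ otherwise; in both cases $d\ge3$. For
$b\in B$ the point $P_b=(b,0)$ of $C$ is fixed by $\delta$, and the
orders of $y$, $x-b$ and $dx$ at $P_b$ are $1$, $p$ and $p-1$.

Let $\Omega_i\subset\Omega^1(C)$ be the eigenspace of $\delta$ with
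eigenvalue $\zeta^{-i}$, and put $n_i=\dim\Omega_i$. Both depend
only on $i$ modulo $p$. The formula in the next lemma is well known
(see, e.g., \cite{Koo}).

\begin{lem}
\label{mult}
We have $n_0=0$ and $n_i=\lceil ni/p\rceil-1$ for $1\le i\le p-1$.
In this range of $i$:
\begin{enumerate}
\item[(i)] $n_i+n_{p-i}=d$, and therefore $2\dim J=(p-1)d$;
\item[(ii)] $0<2n_i<d$ for some $i$;
\item[(iii)] the sequence $n_1,\dots,n_{p-1}$ is nondecreasing and
not constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le i\le p-1$. The nonzero rational differentials with
eigenvalue $\zeta^{-i}$ are the $\omega=r(x)\,dx/y^i$ with
$0\ne r\in K_a(x)$. The order of $\omega$ at $P_b$ is
$p\ord_b(r)+p-1-i$, and $dx/y^i$ has no other zeros or poles on the
affine curve. So $\omega$ is regular on the affine curve if and
only if $r$ is a polynomial. At a point above $x=\infty$ with
ramification index $e$, the order of $\omega$ is then the integer
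$$e\,(ni/p-\deg r-1)-1,$$
which is nonnegative if and only if $\deg r+1<ni/p$. Thus $n_i$ is
the number of integers $j$ with $0<j<ni/p$. This gives the formula,
and (i) follows from it.

For (ii), take the least $i$ with $ni>p$. Then $i\le p-1$ and
$n_i>0$. If $n\le p$, then $ni\le p+n\le2p$, so $2n_i=2<d$. If
$n>p$, then $i=1$ and $3n_1\le pn_1\le n-1\le d+1$, so
$2n_1\le\frac23(d+1)<d$.

The formula shows that the sequence is nondecreasing. By (i) and
(ii) it is not constant.
\end{proof}

Since $n_0=0$, the endomorphism $1+\delta+\dots+\delta^{p-1}$ kills
$\Omega^1(J)$ and so vanishes. Hence $\Z[\delta]\cong\Z[\zeta_p]$,
and $E:=\Q[\delta]$ is isomorphic to $\Q(\zeta_p)$. Put
$$\lambda=1-\delta,\qquad J_\lambda=\ker\lambda\subset J(K_a).$$
In $\Z[\delta]$ the element $\lambda^{p-1}$ is $p$ times a unit,
and multiplication by $p$ has degree $p^{2\dim J}=p^{(p-1)d}$.
Therefore $\lambda$ is an isogeny of degree $p^d$, and $J_\lambda$
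is an $\F_p$-vector space of dimension $d$. Its Galois structure
was determined by Poonen and Schaefer \cite{PS,Schaefer}; we
include the short argument.

\begin{lem}
\label{heart}
The $\Gal(K_a/K)$-module $J_\lambda$ is isomorphic to $V_{\F_p}$,
on which the action is through $\Gal(f)$.
\end{lem}

\begin{proof}
For $h\colon B\to\Z$ with sum zero, the divisor $\sum_b h(b)P_b$ is
fixed by $\delta$, so its class lies in $J_\lambda$. As
$pJ_\lambda=0$, we obtain a Galois-equivariant linear map
$(\F_p^B)^0\to J_\lambda$. Suppose that $\sum_b h(b)P_b$ is the
divisor of a function $\phi$. Then $\delta^*\phi/\phi$ is constant,
so $\phi=r(x)y^j$ for some $r\in K_a(x)$ and $j\in\Z$. Hence
$h(b)\equiv j\bmod p$ for all $b$. The kernel of our map thus
consists of constant functions, and its image has dimension at
least $\dim V_{\F_p}=d$. Since $\dim J_\lambda=d$, the map is onto
and its kernel is the space of all constant functions in
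$(\F_p^B)^0$.
\end{proof}

\section{Endomorphisms of jacobians}
\label{prf}

We keep the notation of Section \ref{covers} and the assumption
$\zeta\in K$. Let $\Lambda$ be the centralizer of $\delta$ in
$\End(J)$, so that the $E$-algebra $D=\Lambda\otimes\Q$ is the
centralizer of $E$ in $\End^0(J)$. Let $k$ be an algebraic closure
of $\F_p$ and put
$$A=(\Lambda/\lambda\Lambda)\otimes_{\F_p}k.$$

\begin{lem}
\label{reduce}
The action of $\Lambda$ on $J_\lambda$ identifies $A$ with a
subalgebra of $\End_k(V_k)$ that contains $1$ and is stable under
conjugation by $\Gal(f)$.
\end{lem}

\begin{proof}
If $u\in\Lambda$ kills $J_\lambda$, then $u=v\lambda$ for some
$v\in\End(J)$, because $\lambda$ is a separable isogeny. From
$(v\delta-\delta v)\lambda=u\delta-\delta u=0$ we get
$v\in\Lambda$. So $\Lambda/\lambda\Lambda$ embeds in
$\End_{\F_p}(J_\lambda)$. Since $J$ and $\delta$ are defined over
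$K$, we have $\sigma u\sigma^{-1}\in\Lambda$ for all $u\in\Lambda$
and $\sigma\in\Gal(K_a/K)$. Now apply Lemma \ref{heart} and extend
scalars to $k$.
\end{proof}

\begin{lem}
\label{lift}
If $A\cong\Mat_m(k)$, then $\dim_ED=m^2$ and $m$ divides every
$n_i$.
\end{lem}

\begin{proof}
Recall that a nonzero finite-dimensional algebra $R$ over a field
is central simple if and only if the linear map
$$\mu\colon R\otimes R\to\End(R),\qquad
u\otimes v\mapsto(z\mapsto uzv)$$
is bijective. Let $O$ be the localization of $\Z[\delta]$ at the
prime $(\lambda)$. It is a discrete valuation ring with residue
field $\F_p$ and fraction field $E$. The $O$-algebra
$R=\Lambda\otimes_{\Z[\delta]}O$ is finitely generated and
torsion-free as a module, hence free. We have $R\otimes_Ok=A$ and
$R\otimes_OE=D$, so $\dim_ED=m^2$. For this $R$, the map $\mu$ is a
map between free $O$-modules of rank $m^4$. It becomes bijective
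over $k$, so its determinant is nonzero, so it becomes bijective
over $E$. Thus $D$ is central simple over $E$.

The algebra $D$ preserves $\Omega_i$ for $1\le i\le p-1$, and $E$
acts there through the embedding $E\to K_a$,
$\delta\mapsto\zeta^{-i}$. So $\Omega_i$ is a right module over
$D\otimes_EK_a\cong\Mat_m(K_a)$, and its dimension is a multiple
of $m$.
\end{proof}

\begin{prop}
\label{center}
If $D=E$, then $\End^0(J)=E$.
\end{prop}

\begin{proof}
The center $F$ of the semisimple algebra $\End^0(J)$ lies in $D=E$.
So $F$ is a field and $\End^0(J)$ is central simple over $F$. Let
$\delta\mapsto\delta^a$ be an element of $\Gal(E/F)$. By the
Skolem--Noether theorem, $\delta$ and $\delta^a$ are conjugate in
$\End^0(J)$, and hence as operators on $\Omega^1(J)$. Comparing the
multiplicities of the eigenvalue $\zeta^{-ai}$, we get $n_{ai}=n_i$
for all $i$.

By Lemma \ref{mult}(iii), the indices $i\in\{1,\dots,p-1\}$ with
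$n_i=n_1$ form an interval $\{1,\dots,t\}$ with $1\le t\le p-2$.
Multiplication by $a$ permutes this set modulo $p$. Adding up its
elements gives
$$(a-1)\,\frac{t(t+1)}2\equiv0\pmod p,$$
whence $a\equiv1\bmod p$. So the Galois extension $E/F$ is trivial.
This means that $E$ is central, and therefore $\End^0(J)=D=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
Replace $K$ by $K(\zeta)$. This extension is abelian and $\An$ is
perfect, so $\Gal(f)$ still contains $\An$. By Lemma \ref{reduce}
and Proposition \ref{normal}, $A\cong\Mat_m(k)$ with $m=1$ or
$2m\ge d$. By Lemma \ref{lift} and Lemma \ref{mult}(ii), $m$
divides a positive integer $n_i$ with $2n_i<d$. Hence $m=1$, and
$D=E$ by Lemma \ref{lift}. Proposition \ref{center} now gives
$\End^0(J)=E$.

The order $\End(J)$ of $E$ contains the maximal order $\Z[\delta]$
and so equals it. Finally, $\End^0(J)$ is a field, so $J$ is
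absolutely simple by Poincar\'e's reducibility theorem.
\end{proof}

\begin{rem}
The last paragraph of the proof of Proposition \ref{normal} applies
equally to the simple $A$-submodule $U$, and shows that $m\le2$ or
$m=d$. So the only possibility besides $A=k$ and $A=\End_k(V_k)$ is
$d=4$, $m=2$. This recovers the very simplicity of the heart
whenever $d\ne4$. The case $d=4$, $m=2$ is the tensor decomposition
for $\mathbf{A}_5$ described in \cite{ZCentral}. It needs no
separate treatment here, because the inequality in Lemma
\ref{mult}(ii) is strict.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Koo} J. K. Koo, On holomorphic differentials of some
algebraic function field of one variable over $\C$. {\em Bull.
Austral. Math. Soc.} {\bf 43} (1991), 399--405.

\bibitem{LS} M. W. Liebeck and A. Shalev, Simple groups,
permutation groups, and probability. {\em J. Amer. Math. Soc.}
{\bf 12} (1999), 497--520.

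\bibitem{Mumford} D. Mumford, {\em Abelian varieties}, 2nd edn
(Oxford University Press, 1974).

\bibitem{PS} B. Poonen and E. Schaefer, Explicit descent for
Jacobians of cyclic covers of the projective line. {\em J. reine
angew. Math.} {\bf 488} (1997), 141--188.

\bibitem{Schaefer} E. Schaefer, Computing a Selmer group of a
Jacobian using functions on the curve. {\em Math. Ann.} {\bf 310}
(1998), 447--471.

\bibitem{Shimura} G. Shimura, {\em Abelian varieties with complex
multiplication and modular functions} (Princeton University Press,
1998).

\bibitem{ZCrelle} Yu. G. Zarhin, Cyclic covers of the projective
line, their jacobians and endomorphisms. {\em J. reine angew.
Math.} {\bf 544} (2002), 91--110; arXiv:math/0008134.

\bibitem{ZCamb} Yu. G. Zarhin, The endomorphism rings of jacobians
of cyclic covers of the projective line. {\em Math. Proc. Cambridge
Philos. Soc.} {\bf 136} (2004), 257--267; arXiv:math/0103203.

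\bibitem{ZCentral} Yu. G. Zarhin, Superelliptic Jacobians and
central simple representations; arXiv:2305.12022.

\end{thebibliography}
\end{document}
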